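\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand\M{\mathfrak M}
\newcommand\CR{\C[R]}
\newcommand\eps{\varepsilon}
\newcommand\cS{\mathcal S}
\newcommand\image{\operatorname{im}}
\newcommand\Tor{\operatorname{Tor}}

\begin{document}

\title{On the equality of Gaboriau's and Sauer's $L^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S.~Neshveyev and S.~Rustad that
the geometric and the algebraic $L^2$-Betti numbers of an equivalence
relation agree. It rests on a chain-level plus construction.
\end{abstract}


\maketitle

\section*{Introduction}

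A countable probability measure preserving equivalence relation $R$ on
$X$ has $L^2$-Betti numbers in two senses. Gaboriau~\cite{Ga}, following
Cheeger and Gromov~\cite{CG}, obtains them from the $L^2$-chains of a
contractible simplicial $R$-complex. Sauer~\cite{S}, following
L\"uck~\cite{L}, takes the dimensions of the modules
$\Tor^{\CR}_n(L(R),L^\infty(X))$. Neshveyev and
Rustad~\cite[Theorem~2.3]{NR} proved that the results are the same. Their
argument, which Takimoto~\cite{Ta} carried over to groupoids, is the
simplest one we know of. It uses the resolution by all measurable chains,
and justifies this by Thom's rank completion~\cite{Th}, the invariance of
$\Tor$ under dimension isomorphisms and a theorem on acyclic resolutions.
In this note we dispense with all three by producing an ordinary
projective resolution.

We cut the simplicial complex into measurable cells. They span a complex
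of projective modules in which every cycle $z$ bounds piecewise:
$\chi_{X_k}z=\partial w_k$ for some countable partition $(X_k)$ of $X$.
We kill $z$ by a new generator $a$, and then kill the resulting cycles
$\chi_{X_k}a-w_k$ by generators of dimensions $\mu(X_k)$ in the next
degree. As $\sum_k\mu(X_k)=1$, the two contributions cancel and the
$L^2$-Betti numbers do not change. Repeating this gives the resolution.

Attaching cells in two consecutive degrees is the idea of the plus
construction of Kervaire~\cite{Ker} and Quillen~\cite{Q}; for other uses
of cell attachments in $L^2$-homology see~\cite{FW,Ye}. The projective
modules spanned by cells, their density, and their comparison with
$L^2$-chains are adapted from \cite[Proposition~2.1 and Lemma~2.2]{NR},
which in turn follow~\cite{L}. We prove these facts in the form we need,
and use neither the results of~\cite{NR} nor Gaboriau's invariance
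theorems.

\bigskip

\section{Dimension theory and projective resolutions}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial
state $\tau$, and modules are left modules. L\"uck's dimension
$\dim Q\in[0,\infty]$ is defined for every $M$-module $Q$. It satisfies
$\dim Me=\tau(e)$ for projections $e\in M$, it is additive on short exact
sequences, and it is cofinal, meaning that the dimension of a directed
union of submodules is the supremum of their dimensions
\cite[Theorem~6.7]{L}. We also use the easy half of Sauer's
criterion~\cite[Theorem~2.4]{S}: $\dim Q=0$ if every element of $Q$ is
annihilated by projections of trace arbitrarily close to $1$.

Additivity and the long exact homology sequence show that for complexes
of $M$-modules $C_\bullet\subset C'_\bullet$,
\begin{equation}\label{eles}
\dim H_n(C'_\bullet/C_\bullet)=0\ \text{ for all }n
\quad\Longrightarrow\quad
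\dim H_n(C_\bullet)=\dim H_n(C'_\bullet)\ \text{ for all }n.
\end{equation}

The following facts about Hilbert modules are standard; the arguments
are essentially those in~\cite{NR}.

\begin{lemma}\label{lhilb}
{\rm(i)} Let $e_1,e_2,\ldots\in M$ be projections with
$\sum_k\tau(e_k)<\infty$, and let $H$ be the Hilbert space direct sum of
the modules $L^2(M)e_k$. Then the quotient of $H$ by the algebraic direct
sum $\bigoplus_kMe_k$ has dimension zero.

\smallskip\noindent
{\rm(ii)} The range of a bounded module map $T$ between Hilbert
$M$-modules has the same dimension as its closure.
\end{lemma}

\begin{proof}
(i) Take $\xi=(\xi_k)\in H$ and $\eps>0$, and view the $\xi_k$ as
operators affiliated with $M$. The left support $q_k$ of $\xi_k$ has trace
at most $\tau(e_k)$, so $\sum_{k>K}\tau(q_k)<\eps$ for some $K\ge1$. For
$k\le K$ replace $q_k$ by a spectral projection of $|\xi_k^*|$ of trace
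less than $\eps/K$ such that $(1-q_k)\xi_k$ is bounded. Then
$p=1-\bigvee_kq_k$ satisfies $\tau(p)>1-2\eps$ and
$p\xi\in\bigoplus_kMe_k$, so the criterion applies.

(ii) The module map $TT^*$ embeds $\overline{\image T}$ into $\image T$.
\end{proof}

By (i) we have $\dim H=\sum_k\tau(e_k)$. Thus $\dim$ agrees with the
Murray--von Neumann dimension of a Hilbert module whenever the latter is
finite.

\medskip

Now let $A\subset\M\subset M$ be unital subalgebras, with $A$ an abelian
von Neumann algebra. Assume that $\M$ is spanned by elements $fu$, where
$f\in A$ and $u\in\M$ is a unitary such that $uAu^*=A$. By a partition of
unity we mean a countable family of orthogonal projections in $A$ with
sum $1$. We call an $\M$-module \emph{locally zero} if each of its
elements is annihilated by all members of some partition of unity.

This property clearly passes to submodules and quotients. It passes to
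direct sums, since two partitions have a common refinement. It also
passes to extensions: if each $e_k\xi$ is annihilated by a partition
$(f_{kl})_l$, then $\xi$ is annihilated by $(f_{kl}e_k)_{k,l}$.

For a partition of unity $(e_k)$ the sums $\sum_k\M e_k\subset\M$ and
$\sum_kMe_k\subset M$ are direct, and
\begin{equation}\label{ebasic}
\M\big/\textstyle\bigoplus_k\M e_k\ \text{ is locally zero},\qquad
\dim\big(M\big/\bigoplus_kMe_k\big)=1-\sum_k\tau(e_k)=0.
\end{equation}
Indeed, $(ue_ku^*)fu=fue_k$, so the class of $fu$ is annihilated by the
partition $(ue_ku^*)_k$. The second claim follows from additivity and
cofinality.

The next proposition could be deduced from \cite[Lemma~1.3]{NR} by a
spectral sequence. Its direct proof is the main point of this note.

\begin{proposition}\label{pplus}
Let $0\leftarrow P_{-1}\leftarrow P_0\leftarrow P_1\leftarrow\cdots$ be a
complex of $\M$-modules such that $P_n$ is projective for $n\ge0$ and the
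homology is locally zero in all degrees $n\ge-1$. Then
$$
\dim H_n(M\otimes_\M P_{\ge0})=\dim\Tor^\M_n(M,P_{-1})\ \
\text{for all}\ \ n\ge0.
$$
\end{proposition}

\begin{proof}
Fix $m\ge-1$. We enlarge $P_\bullet$ so as to kill its homology in
degree $m$. For every cycle $z\in P_m$ choose a partition of unity
$(e_{z,k})_k$ and elements $w_{z,k}\in P_{m+1}$ with
$\partial w_{z,k}=e_{z,k}z$. Multiplying by $e_{z,k}$, we may assume that
$e_{z,k}w_{z,k}=w_{z,k}$. Put
$$
P'_{m+1}=P_{m+1}\oplus\bigoplus_z\M,\qquad
P'_{m+2}=P_{m+2}\oplus\bigoplus_{z,k}\M e_{z,k},
$$
and $P'_n=P_n$ in the remaining degrees. Denote by $a_z$ and $b_{z,k}$
the generators $1$ and $e_{z,k}$ of the new summands, and set
$$
\partial a_z=z,\qquad \partial b_{z,k}=e_{z,k}a_z-w_{z,k}.
$$
The second formula defines a module map, because its right hand side is
fixed by $e_{z,k}$, and we have $\partial^2=0$. The complex $P'_\bullet$
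is exact in degree $m$ and has the same homology as $P_\bullet$ in lower
degrees.

The inclusion $P_\bullet\subset P'_\bullet$ splits in each degree, so it
remains injective after tensoring with $M$. Its cokernel is the direct sum
over $z$ of the two-term complexes
$$
\textstyle\bigoplus_k\M e_{z,k}\hookrightarrow\M,
$$
placed in degrees $m+2$ and $m+1$. By \eqref{ebasic} the homology of this
cokernel is locally zero, and the homology of its tensor product with $M$
has dimension zero. The first fact and the long exact sequence show that
$P'_\bullet$ again satisfies the hypotheses of the proposition. The second
fact and \eqref{eles} give
$$
\dim H_n(M\otimes_\M P'_{\ge0})=\dim H_n(M\otimes_\M P_{\ge0})\ \
\text{for all}\ \ n.
$$

Perform this step for $m=-1,0,1,\dots$ in turn. Each term of the complex
changes at most twice, so the result is a projective resolution of
$P_{-1}$. The steps with $m>n$ do not affect the terms of degree at most
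$n+1$. Hence $\Tor_n^\M(M,P_{-1})$ is reached after finitely many steps,
none of which changes the dimension.
\end{proof}

\bigskip

\section{$L^2$-Betti numbers of simplicial complexes}

Let $R$ be a countable Borel equivalence relation on a standard
probability space $(X,\mu)$ preserving $\mu$, and let $[R]$ be its full
group. Functions are identified when they agree almost everywhere. We use
two classical results. By the Lusin--Novikov theorem
\cite[Theorem~18.10]{Kec}, the domain of a countable-to-one Borel map of
standard Borel spaces splits into countably many Borel sets on which the
map is injective. In particular, such a map sends Borel sets to Borel
sets, and fiberwise sums of Borel functions are Borel. By the
Feldman--Moore theorem \cite[Theorem~1]{FM}, $R$ is the orbit relation of
a countable group $G\subset[R]$.

Our conventions are those of~\cite{NR}. The algebra $\CR$ consists of the
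bounded Borel functions on $R$ supported on finitely many graphs of
elements of $[R]$, with the convolution product. It generates a von
Neumann algebra $M=L(R)$ on $L^2(R)=L^2(M)$, with trace given by
integration over the diagonal. The functions supported on the diagonal
form the subalgebra $A=L^\infty(X)$. For $\phi\in[R]$ the indicator
function $u_\phi$ of $\{(\phi(x),x)\mid x\in X\}$ is a unitary normalizing
$A$, and $\CR=\sum_\phi Au_\phi$. So Section~1 applies with $\M=\CR$.

An $R$-space is a standard Borel space $U$ with a Borel map
$\pi\colon U\to X$, whose fibers $U_x$ are countable, and a Borel action
of the groupoid $R$ by bijections $(x,y)\colon U_y\to U_x$. We equip $U$
with the $\mu$-integral of the counting measures on the fibers, and write
$\Gamma(U)$ for the space of Borel functions with finite support in almost
every fiber. The formula
$$
(a\xi)(v)=\sum_{y\sim x}a(x,y)\,\xi((y,x)v),\qquad v\in U_x,
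$$
makes $\Gamma(U)$ and $L^2(U)$ into $\CR$-modules. Taking $U=X$ we get the
module structure on $L^\infty(X)\subset\Gamma(X)$.

By a \emph{cell} of $U$ we mean a Borel set $S$ that meets each fiber and
each orbit at most once. Put $e_S=\chi_{\pi(S)}\in A$. The map
$(y,\pi(s))\mapsto(y,\pi(s))s$, $s\in S$, identifies the $R$-space
$\{(y,x)\in R\mid x\in\pi(S)\}$, fibered over the first coordinate, with
the saturation $RS$. This gives a $\CR$-linear unitary
$L^2(M)e_S\to L^2(RS)$ sending $e_S$ to $\chi_S$.

Suppose that $U$ has a Borel fundamental domain. By the Lusin--Novikov
theorem the latter can be partitioned into a countable family $\cS$ of
cells, which we call a \emph{cell decomposition} of $U$. Then $U$ is the
disjoint union of the sets $RS$, $S\in\cS$. Hence $L^2(U)$ is the Hilbert
space direct sum of the modules $L^2(M)e_S$, and the action of $\CR$ on it
extends uniquely to a normal action of $M$. Moreover,
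$$
P(\cS)=\bigoplus_{S\in\cS}\CR\chi_S\cong\bigoplus_{S\in\cS}\CR e_S
$$
is a projective submodule of $\Gamma(U)$.

\begin{lemma}\label{ldense}
The module $\Gamma(U)/P(\cS)$ is locally zero.
\end{lemma}

\begin{proof}
The functions $u_\phi\chi_S$, for $\phi\in G$ and $S\in\cS$, are the
indicator functions of Borel sets $E_1,E_2,\dots$ that cover $U$ and meet
each fiber at most once. A bounded Borel function supported on
$E_1\cup\dots\cup E_k$ is an $A$-linear combination of
$\chi_{E_1},\dots,\chi_{E_k}$, so it lies in $P(\cS)$. Given
$\xi\in\Gamma(U)$, let $k(x)$ be the least $k\ge1$ such that $\xi|_{U_x}$
is bounded by $k$ and supported on $E_1\cup\dots\cup E_k$. The level sets
of this Borel function define a partition of unity $(e_k)$ with
$e_k\xi\in P(\cS)$.
\end{proof}

A simplicial $R$-complex $\Sigma$ is given by an $R$-space $\Sigma^0$ with
a Borel fundamental domain and by invariant Borel subsets $\Sigma^n$ of
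its $(n+1)$-fold fiber products. For every $x$ the fibers $\Sigma^n_x$ are
required to list the simplices of a simplicial complex $\Sigma_x$, each
with one ordering of its vertices. The simplices whose first vertex lies
in a fundamental domain of $\Sigma^0$ form a fundamental domain of
$\Sigma^n$. Put $\Sigma^{-1}=X$. The boundary operators and augmentations
of the complexes $\Sigma_x$ define $\CR$-module maps
$\partial\colon\Gamma(\Sigma^n)\to\Gamma(\Sigma^{n-1})$ for $n\ge0$. We
call $\Sigma$ contractible, or $n$-connected, if almost every $\Sigma_x$
is.

The complex $\Sigma$ is uniformly locally bounded (ULB) if $\Sigma^0$ has
a fundamental domain of finite measure and the number of simplices at a
vertex is essentially bounded. In that case every $\Sigma^n$ has a
fundamental domain of finite measure, and the spaces $L^2(\Sigma^n)$,
$n\ge0$, form a complex of finite-dimensional Hilbert $M$-modules with
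bounded differentials. Its reduced homology, that is, cycles modulo the
closure of the boundaries, is denoted by $\bar H^{(2)}_n(\Sigma)$. For an
arbitrary $\Sigma$, Gaboriau takes ULB subcomplexes
$\Sigma_1\subset\Sigma_2\subset\cdots$ exhausting almost every fiber and
puts
$$
\beta^{(2)}_n(\Sigma,R)=\lim_i\lim_j\dim\overline{\image\big(
\bar H^{(2)}_n(\Sigma_i)\to\bar H^{(2)}_n(\Sigma_j)\big)}.
$$
We fix any such exhaustion, without assuming that the result is
independent of it. After discarding an invariant null set we have
$\Sigma^n=\bigcup_i\Sigma_i^n$.

\medskip

We now choose cell decompositions $\cS_n$ of $\Sigma^n$ such that the
modules $P_n=P(\cS_n)$, together with $P_{-1}=L^\infty(X)$, form a
subcomplex of $\Gamma(\Sigma^\bullet)$. Start from cell decompositions of
the invariant sets $\Sigma^n_i\setminus\Sigma^n_{i-1}$, where
$\Sigma_0=\emptyset$. For $n=0$ nothing more is needed, as
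$\partial\chi_S=e_S$. Suppose $\cS_{n-1}$ has been chosen, and let $S$ be
a cell of $\Sigma^n$. By Lemma~\ref{ldense} there is a countable Borel
partition $(X_k)$ of $X$ with $\chi_{X_k}\partial\chi_S\in P_{n-1}$.
Replace $S$ by the cells $S\cap\pi^{-1}(X_k)$. Doing this for every $S$ we
obtain $\cS_n$ with $\partial P_n\subset P_{n-1}$. By construction, the
cells of $\cS_n$ contained in $\Sigma^n_i$ form a cell decomposition of
$\Sigma^n_i$.

\begin{proposition}\label{pcomp}
We have $\beta^{(2)}_n(\Sigma,R)=\dim H_n(M\otimes_{\CR}P_{\ge0})$ for
all $n\ge0$.
\end{proposition}

\begin{proof}
Consider the complex of $M$-modules $D_n=\bigcup_iL^2(\Sigma_i^n)$,
$n\ge0$. The chain map $M\otimes_{\CR}P_n\to D_n$,
$m\otimes\xi\mapsto m\xi$, is the inclusion of
$\bigoplus_{S\in\cS_n}Me_S$. For each $i$ the sum
$\sum_{S\subset\Sigma^n_i}\tau(e_S)$ is the measure of a fundamental
domain of $\Sigma^n_i$, hence finite. By Lemma~\ref{lhilb}(i) and
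cofinality, the cokernel of our map has dimension zero. In view of
\eqref{eles}, it remains to show that
$\beta^{(2)}_n(\Sigma,R)=\dim H_n(D_\bullet)$.

Let $Z_i$ and $B_i$ be the cycles and the boundaries of the complex
$L^2(\Sigma_i^\bullet)$ in degree $n$, and let $B=\bigcup_iB_i$. For
$j\ge i$, the module in the definition of $\beta^{(2)}_n(\Sigma,R)$ is
$\overline{Z_i+B_j}/\overline{B_j}$. Both $Z_i+B_j$ and $B_j$ are
finite-dimensional ranges of bounded module maps. So by
Lemma~\ref{lhilb}(ii) this module has dimension
$$
\dim(Z_i+B_j)-\dim B_j=\dim Z_i-\dim(Z_i\cap B_j).
$$
By cofinality, the limit over $j$ is
$\dim Z_i-\dim(Z_i\cap B)=\dim\big((Z_i+B)/B\big)$. The modules
$(Z_i+B)/B$ increase to $H_n(D_\bullet)$, and cofinality applies once
more.
\end{proof}

We can now state the theorem of Neshveyev and Rustad.

\begin{theorem}\label{tmain}
For every contractible simplicial $R$-complex $\Sigma$, every ULB
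exhaustion of it and every $n\ge0$,
$$
\beta^{(2)}_n(\Sigma,R)=\dim_{L(R)}\Tor^{\CR}_n(L(R),L^\infty(X)).
$$
\end{theorem}

Contractibility enters only through the following lemma. Its proof is the
Gram--Schmidt argument familiar from measurable fields of Hilbert spaces.

\begin{lemma}\label{lfill}
Let $n\ge-1$. If the augmented chain complex of $\Sigma_x$ with complex
coefficients is exact in degree $n$ for almost every $x$, then
$H_n(P_\bullet)$ is locally zero.
\end{lemma}

\begin{proof}
The space $\Gamma(\Sigma^n)$ is a module over the Borel functions on $X$,
and it carries an inner product with values in these functions,
$\langle\xi,\zeta\rangle(x)=\sum_{v\in\Sigma^n_x}\xi(v)\overline{\zeta(v)}$.
Cover $\Sigma^{n+1}$ by Borel sets $E_1,E_2,\dots$ meeting each fiber at
most once. Define $\eta_l\in\Gamma(\Sigma^{n+1})$ recursively: take
$$
\chi_{E_l}-\sum_{j<l}\langle\partial\chi_{E_l},\partial\eta_j\rangle\eta_j
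$$
and divide it by the fiberwise norm of its boundary wherever that norm is
nonzero. In every fiber the nonzero vectors among the $\partial\eta_l$ are
orthonormal, and their linear span is the space of $n$-boundaries of
$\Sigma_x$.

Let $z\in P_n$ be a cycle. By assumption, $z$ lies in this span in almost
every fiber. Therefore the sum
$w=\sum_l\langle z,\partial\eta_l\rangle\eta_l$ is finite in almost every
fiber, and defines an element $w\in\Gamma(\Sigma^{n+1})$ with
$\partial w=z$. Lemma~\ref{ldense} provides a partition of unity $(e_k)$
with $e_kw\in P_{n+1}$, and then $e_kz=\partial(e_kw)$ is a boundary in
$P_\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Lemma~\ref{lfill}, the complex
$0\leftarrow L^\infty(X)\leftarrow P_0\leftarrow P_1\leftarrow\cdots$
satisfies the hypotheses of Proposition~\ref{pplus}. Together with
Proposition~\ref{pcomp} this gives the formula.
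\end{proof}

In particular, for contractible $\Sigma$ the number
$\beta^{(2)}_n(\Sigma,R)$ depends neither on $\Sigma$ nor on the
exhaustion. So Gaboriau's invariant $\beta_n^{(2)}(R)$ is well defined,
and it equals Sauer's. As in~\cite{NR}, one also recovers the following
result.

\begin{corollary}[{\cite[Th\'eor\`eme~3.13]{Ga}}]
Let $\Sigma$ be an $n$-connected simplicial $R$-complex. Then
$\beta^{(2)}_k(\Sigma,R)\ge\beta^{(2)}_k(R)$ for $0\le k\le n+1$, with
equality when $k\le n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lfill}, $H_k(P_\bullet)$ is locally zero for $k\le n$.
Adding free summands successively in degrees $n+2,n+3,\dots$, we enlarge
$P_\bullet$ to a complex $P'_\bullet$ that is exact in degrees greater
than $n$. Proposition~\ref{pplus} gives
$\dim H_k(M\otimes_{\CR}P'_{\ge0})=\beta_k^{(2)}(R)$ for all $k$. The map
$H_k(M\otimes_{\CR}P_{\ge0})\to H_k(M\otimes_{\CR}P'_{\ge0})$ is bijective
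for $k\le n$ and surjective for $k=n+1$, so the claim follows from
Proposition~\ref{pcomp}.
\end{proof}

\end{document}
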